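# Exact Student scaling of returns in ergodic time series and the predictability it requires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multivariate distributions of returns are constructed that are stationary and mixing, and under which the cumulative return has the same Student law at every horizon. The returns are uncorrelated and show long-ranged volatility clustering and a causal leverage effect. Such returns cannot be completely unpredictable, and we determine how nearly unpredictable they can be. For a nonincreasing, slowly varying sequence $r_n$, the correlation of the $n$-day return with every forecast can be kept below $r_n$ if and only if $\sum r_n/n$ diverges. If this correlation is at most a constant $r$, the shortest possible relaxation time $T$ of the volatility has $\ln T$ of order $1/r$. The construction also shows that the Maxwell–Woodroofe condition for the central limit theorem remains sharp when the variance grows linearly, which answers a question of Volný.

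**PACS:** 89.65.Gh, 02.50.Ey, 05.40.Fb, 05.45.Df

---

Scaling is one of the oldest ideas that statistical physics and finance have in common. The random walk of Bachelier [1] has the same Gaussian law at all horizons. Mandelbrot [2] observed that real price changes also keep their shape under aggregation, although the shape is far from Gaussian. A model of a single long price record should reproduce this property. It should also be ergodic, so that its time averages agree with its ensemble averages, and it should leave little room for forecasting. These three demands conflict, and the purpose of this paper is to measure the conflict.

Let $\xi_i$ be the daily increments of the noise in the price equation $dS/S=\mu\,dt+d\xi$. We take them to be strictly stationary, with zero mean and unit variance, and set

$$X_n=\xi_1+\dots+\xi_n. \tag{1}$$

Empirical returns are nearly uncorrelated and display four stylized facts [3]: (i) heavy tails, (ii) approximate scaling, (iii) volatility clustering and (iv) the leverage effect. The first two hold in an exact form if

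$$X_n/\sqrt n\ \text{ has the density }\ s_\alpha(x)\propto\Big(1+\frac{x^2}{\alpha-2}\Big)^{-(\alpha+1)/2}\quad\text{for every } n\ge1. \tag{2}$$

Here $\alpha>2$, and the data suggest $\alpha\approx3$. Eq. (2) gives ${\rm Var}[X_n]=n$, so it implies ${\rm Corr}[\xi_i,\xi_k]=\delta_{ik}$.

Alessio, Frappietro, Krivoruchenko and Streckert [4] noted that the multivariate Student probability density function (PDF) satisfies (2). That PDF is not ergodic, and its volatility correlations never decay. They therefore divided the series into random domains and added a dependence on past signs. The resulting PDFs describe (iii) and (iv), but they scale only approximately and approach the Gaussian law at long horizons. Scaling was later taken as the starting point in Refs. [5,6]. The autoregressive component of Ref. [6] is ergodic and scales exactly up to a finite horizon. In continuous time, normal variance mixtures have been combined with self-similarity when the increments are stationary to second order [7], or when the self-similarity is asymptotic [8].

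The obstacle is the central limit theorem for ergodic martingale differences [9]. To go beyond it, define the predictability at horizon $n$ by

$$R_n=n^{-1/2}\big\|{\rm E}[X_n\mid\xi_0,\xi_{-1},\dots]\big\|, \tag{3}$$

where $\|\cdot\|$ is the $L^2$ norm. Under (2), $R_n$ is the largest correlation of the $n$-day return with any forecast made from past returns, linear or not. Maxwell and Woodroofe [10] proved that $X_n/\sqrt n$ has a Gaussian limit whenever the sequence is ergodic and $\sum R_n/n<\infty$ (see also Theorem 1.1 of Ref. [11]).

Counterexamples close to this condition are known [11–13]. The sums are not stochastically bounded on the scale $\sqrt n$ in Ref. [11], and their variance grows faster than $n$ in Ref. [12]. With linear variance, Klicnarová and Volný [14] reached $R_n=o((\ln n)^{-q})$ with $q=1/2$. Volný left open the range $1/2<q\le1$, and also the case of moments of order above two (Remark 8 of Ref. [12]). If no bound on $R_n$ is imposed and the normalization is free, any limit law can occur [15].

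Our main result is the following. *Let $\alpha>2$, and let $r_n>0$ be nonincreasing with $r_{2n}/r_n\to1$. A stationary ergodic sequence that satisfies (2) and has $R_n\le r_n$ for all $n$ exists if and only if*

$$\sum_{n\ge1}\frac{r_n}{n}=\infty. \tag{4}$$

*When (4) holds, the sequence can be chosen mixing in the sense of ergodic theory, with strictly positive multivariate PDFs, and with properties (iii) and (iv) in the following form. Prescribe positive numbers $\omega_l\to0$ and real numbers $h_1,\dots,h_M$ with zero sum, and put $h_l=0$ for all other integers $l$. Then one can arrange, for some $c>0$ and any sufficiently small $\varepsilon>0$, that*

$$c\,\omega_l\le{\rm Corr}[|\xi_l|,|\xi_0|]\to0\quad(l\ge1), \tag{5}$$

$${\rm Corr}[|\xi_l|,\xi_0]=\varepsilon h_l\quad(l\in\mathbb Z). \tag{6}$$

*If $r_n$ is constant and $0<\beta<\beta_0(\alpha)$, the correlation (5) can be made to lie between two positive multiples of $l^{-\beta}$.*

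The zero sum does not restrict the leverage function on any given range of positive lags, since it can be made up thinly at later lags.

A second result concerns the speed at which the volatility relaxes. Let

$$D_n={\rm E}\Big|\frac1n\sum_{i=1}^n\xi_i^2-1\Big|, \tag{7}$$

and let $T$ be the first power of two with $D_T\le d$, where $d=d(\alpha)>0$ is fixed in Eq. (29) below. *Among all stationary sequences that satisfy (2) and have $\sup_nR_n\le r$, the least value of $\ln T$ lies between two positive multiples of $1/r$ for small $r$.*

The necessity of (4) is the theorem of Ref. [10]. The new assertion is its sufficiency. We use a Poisson sum of pulses, in the tradition of Ref. [16]. As in Volný's example [12], the martingale part of the sum changes gradually with the horizon. Here the change is arranged so that the law of the sum does not move at all. Below, $c$ and $C$ are positive constants that depend only on $\alpha$ unless stated otherwise, and $\asymp$ means equality up to such factors.

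The density $s_\alpha$ is that of a centered Gaussian variable whose variance $V$ is inverse gamma distributed, with shape $\alpha/2$ and ${\rm E}[V]=1$. By Grosswald's theorem [17], $V$ has the law of the sum of the points of a Poisson process with intensity $\Pi(dv)=H(v)\,dv/v$, where

$$H(v)=\frac2{\pi^2}\int_0^\infty\frac{\exp[-x^2v/(2\alpha-4)]}{x\,[J_{\alpha/2}^2(x)+Y_{\alpha/2}^2(x)]}\,dx. \tag{8}$$

The reciprocal of the denominator is $\asymp\min(x^{\alpha-1},1)$. Hence $H(v)\asymp\min(v^{-1/2},v^{-\alpha/2})$, and $|(v\partial_v)^jH(v)|\le CH(v/2)\le CH(v)$ for $j\le2$. The function $F(y)=\Pi((e^y,\infty))$ is therefore $\asymp\min(e^{-y/2},e^{-\alpha y/2})$ and satisfies

$$-F'\asymp F,\qquad |F''|+|F'''|\le CF,\qquad F(y+s)\le Ce^{-s/2}F(y)\ \ (s\ge0),\qquad\int e^yF\,dy=1. \tag{9}$$

Consider a Poisson family of centered Gaussian pulses. Its *tail function* at $(u,y)$ is the expected number of pulses whose increment over a given interval of length $t=e^u$ has variance above $te^y$. Given the parameters of the pulses, the total increment is Gaussian and the variances add. Thus (2) holds if the tail function equals $F(y)$ at every $u=\ln n$. This condition is linear in the intensity of the pulses.

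We begin with a single pulse whose variance per unit time, $v(u)$, depends slowly on the logarithm $u$ of the horizon. Assume that $v>0$ and

$$|v^{(j)}(u)|\le\rho(u)v(u)\ \ (j=1,2,3),\qquad0<\rho\le\rho_0,\qquad\Big|\ln\frac{\rho(u)}{\rho(u')}\Big|\le\frac{|u-u'|}{16}, \tag{10}$$

where $\rho_0\le1/16$ is a small absolute constant. Fix a smooth probability density $\kappa$ supported in $[1/4,3/4]$ and symmetric about $1/2$. Define $\tau$ on $[0,1]$ by $\tau(0)=0$, $\tau'(0)=1$ and $\tau''=-2\kappa$. Then $\tau(1-x)=\tau(x)$. Also $\tau(x)=x$ for $x\le1/4$, and $x/2\le\tau(x)\le x$ for $x\le1/2$.

For a duration $L$, expand

$$\gamma(x)\equiv\tau(x)\,v\big(\ln[L\tau(x)]\big)=\sum_{j\ge1}f_j\,\frac{1-\cos2\pi jx}{\pi^2j^2}. \tag{11}$$

With $\lambda=2\pi j$ and $q=v+v'$, the coefficients are

$$f_j=\lambda\int_0^{1/2}\tau'(x)\,q\big(\ln[L\tau(x)]\big)\sin\lambda x\,dx.$$

For $v\equiv1$ they equal $1-\hat\kappa_j$, where $\hat\kappa_j=\int\kappa(x)\cos\lambda x\,dx$. Note that $|\hat\kappa_j|\le C/j$ and $\sup_{j\ge1}\hat\kappa_j<1$.

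In the general case put $u_j=\ln(L/\lambda)$ and $G(x)=\tau'(x)[q(\ln[L\tau(x)])-v(u_j)]$. By (10),

$$|G^{(i)}(x)|\le C\rho(u_j)v(u_j)\,x^{-i}\max\big(\lambda x,(\lambda x)^{-1}\big)^{1/8},\qquad i=0,1,2.$$

Split $\lambda\int_0^{1/2}G\sin\lambda x\,dx$ at $x=1/\lambda$, and integrate twice by parts on $[1/\lambda,1/2]$. There are no boundary terms at $1/2$, because $G(1/2)=\sin(\lambda/2)=0$. The integral is thus bounded by

$$\lambda\int_0^{1/\lambda}|G|\,dx+|G(1/\lambda)|+\frac{|G'(1/\lambda)|}\lambda+\frac1\lambda\int_{1/\lambda}^{1/2}|G''|\,dx\le C\rho(u_j)v(u_j).$$

We obtain

$$f_j=v(u_j)\big[1-\hat\kappa_j+O(\rho(u_j))\big]. \tag{12}$$

For small $\rho_0$ this gives $f_j\asymp v(u_j)$. In particular $f_j>0$, and the series (11) converges absolutely.

Take independent standard normal variables $A_j,A_j'$ and define the pulse by

$$W(Lx)=\sum_{j\ge1}\frac{\sqrt{Lf_j/2}}{\pi j}\big[A_j\sin2\pi jx+A_j'(1-\cos2\pi jx)\big],\qquad0\le x\le1, \tag{13}$$

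with $W=0$ outside $[0,L]$. It vanishes at both ends, and its increment over any subinterval of length $t$ has variance $L\gamma(t/L)$. For a step function $g$ on $[0,L]$ with Fourier coefficients $\hat g_j=\int_0^1g(Lx)e^{-2\pi ijx}dx$, we have

$${\rm Var}\Big[\int g\,dW\Big]=L\sum_{j\ne0}f_{|j|}|\hat g_j|^2. \tag{14}$$

Such a pulse is hard to forecast. Call ${\rm E}\big[({\rm E}[W(s+t)-W(s)\mid W(s'),\,s'\le s])^2\big]$ its predictable variance, and let $u=\ln t$. We claim that

$$\int_{\mathbb R}(\text{predictable variance})\,\frac{ds}L\le C\,t\,v(u)\big[\rho(u)^2+e^{-|u-\ln L|/2}\big]. \tag{15}$$

The increment vanishes unless $s$ or $s+t$ lies in $[0,L]$. The positions where exactly one of them does so have measure $2\min(t/L,1)$. There the whole variance is at most $t\,v(u)\min(1,\sqrt{L/t})$, because $x\,v(\ln x)$ is increasing and $|v'|\le v/16$. These positions satisfy (15).

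Now let $[s,s+t]\subset[0,L]$, and put $t'=L-s\ge t$ and

$$\zeta=\mathbf 1_{(s,s+t]}-\frac t{t'}\mathbf 1_{(s,L]}.$$

The function $\zeta$ has zero mean and is orthogonal to every $g$ supported in $[0,s]$. In the covariance of $\int\zeta\,dW$ with $\int g\,dW$ we may therefore replace $f_j$ by $f_j-v(u)$. By (14) and the Cauchy–Schwarz inequality, the predictable variance of $\int\zeta\,dW$ is at most

$$L\sum_{j\ne0}|\hat\zeta_j|^2\,\frac{(f_{|j|}-v(u))^2}{f_{|j|}}. \tag{16}$$

Put $\mu_j(t)=\max(jt/L,\,L/(jt))$. Eqs. (10) and (12) bound the fraction in (16) by $Cv(u)[\rho(u)^2+j^{-2}]\mu_j(t)^{1/2}$. The Fourier coefficients of the indicator of an interval of length $t$ are at most $\min(t/L,1/j)$ in modulus, and

$$L\sum_{j\ge1}\min\Big(\frac tL,\frac1j\Big)^2\mu_j(t)^{1/2}\le Ct,\qquad L\sum_{j\ge1}\frac{t^2}{L^2}\,\frac{\mu_j(t)^{1/2}}{j^2}\le Ct\sqrt{\frac tL}.$$

This bounds the contribution of the first term of $\zeta$ by $Ctv(u)[\rho(u)^2+\sqrt{t/L}]$.

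For the second term use $\mu_j(t)\le(t'/t)\mu_j(t')$ and the first sum with $t'$ in place of $t$. The result is at most $Ctv(u)\sqrt{t/t'}$. The remaining part of the increment, $(t/t')[W(L)-W(s)]$, has a variance with the same bound. Finally, $\int_t^L\sqrt{t/t'}\,dt'/L\le2\sqrt{t/L}$, which proves (15).

We next assemble pulses into a generation with an approximately prescribed tail function. Let

$$P(u,y)=\chi(u)F(y)+Z(u,y),\qquad|\chi^{(j)}|\le\eta\chi\ \ (j=1,2,3),\qquad|\partial Z|\le\eta\chi F. \tag{17}$$

Here $\chi>0$ and $Z$ are smooth, and $\partial$ denotes any partial derivative of order $0$ to $3$. The function $\eta(u)>0$ is bounded by a small constant $\eta_0(\alpha)\le1/2$, and $\ln\eta$ has Lipschitz constant at most $1/16$.

By (9), we have $P\asymp-\partial_yP\asymp\chi F$ and $|\partial P|\le C\chi F$. Every derivative of $P$ that involves $u$ is at most $C\eta\chi F$. Following Ferguson and Klass [18], we invert the tail. For each label $\sigma>0$, define $v_\sigma$ by

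$$P(u,\ln v_\sigma(u))=\sigma.$$

Differentiate this identity up to three times. Apart from the term with the highest derivative of $\ln v_\sigma$, each term contains either a $u$-derivative of $P$ or a lower derivative of $\ln v_\sigma$. Hence (10) holds with $\rho=C\eta$, and $\rho\le\rho_0$ if $\eta_0$ is small. The labels with $v_\sigma(u)>e^y$ have Lebesgue measure $P(u,y)$, so

$$\int_0^\infty v_\sigma(u)\,d\sigma=\int e^yP(u,y)\,dy\le2\chi(u). \tag{18}$$

A generation of scale $a$ consists of independent pulses (13) built from the profiles $v_\sigma$. Their starting times $s$, labels $\sigma$ and durations $L$ form a Poisson process of intensity $L^{-1}ds\,d\sigma\,\kappa(\ln L-a)\,d\ln L$.

Its tail function can be computed exactly. Put $w=\ln(t/L)$. Both endpoints of an interval of length $t$ lie in the pulse with weight $(1-e^w)_+$, and the variance is then $L\gamma(e^w)$. Exactly one endpoint lies in the pulse with weight $2\,dx$, for $0<x<\min(e^w,1)$, and the variance is then $L\gamma(x)$. Moreover, $L\gamma(x)/t=e^{-s}v_\sigma(u-s)$ with $s=w-\ln\tau(x)\ge0$. The tail function is therefore

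$$(\mathcal T_aP)(u,y)=\int dw\,\kappa(u-a-w)\int\nu_w(ds)\,P(u-s,y+s), \tag{19}$$

$$\nu_w=(1-e^w)_+\,\delta_{w-\ln\tau(e^w)}+2\int_0^{\min(e^w,1)}\delta_{w-\ln\tau(x)}\,dx.$$

For $e^w\le1/4$ the first atom sits at $s=0$. Thus the total variation of $\nu_w-\delta_0$ is at most $12\min(1,e^w)$ for all $w$.

Derivatives of (19) fall only on $\kappa$ and $P$. Also $\chi(u-s)F(y+s)\le C\chi(u)F(y)$ for $s\ge0$, by (9) and (17). It follows that

$$|\partial(P-\mathcal T_aP)|\le C\min(1,e^{u-a})\,\chi(u)F(y). \tag{20}$$

No derivative is lost in (20). The error made by one generation can therefore be handed to the next one.

We now choose the weights $\chi_k$ of the successive generations. Put $r(u)=r_{\lceil e^u\rceil}$. For a large constant $B\ge2r_1$ and an integer delay $m\ge0$, define

$$\Lambda(u)=\frac1B\int_m^{\max(u,m)}r(s)\,ds,\qquad\Lambda(a_k)=k+1\ \ (k\ge0),\qquad a_{-1}=0. \tag{21}$$

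Condition (4) is exactly the statement that all the $a_k$ exist. They satisfy $a_0\ge m+2$ and $a_k-a_{k-1}\ge2$. The estimates that follow are uniform in $m$.

The functions $\theta_k=(1-|\Lambda-k|)_+$, $k\ge0$, add up to one. Smooth them with the probability density $K(u)=(\delta/\pi)/\cosh\delta u$, where $\delta\le1/100$ is small, and set

$$\phi_k=K*\theta_k,\qquad\psi_k=K*|\theta_k'|,\qquad\psi=\sum_k\psi_k,\qquad N=\sum_k\phi_k^2,\qquad\chi_k=\frac{\phi_k^2}N. \tag{22}$$

Then $\sum\chi_k=1$ and $N\le1$. The logarithms of $\phi_k$, $\psi_k$ and $\psi$ have Lipschitz constant $\delta$, and $|\phi_k^{(j)}|\le C\min(\delta\phi_k,\psi_k)$ for $j=1,2,3$.

Let $C_*$ denote constants that may depend on $\delta$ and on the sequence $r_n$, but not on $B$. Slow variation gives $r(u')\le C_*e^{\delta|u-u'|/2}r(u)$. Consequently

$$|\phi_k(u)-\theta_k(u)|\le b(u),\qquad\psi(u)\le b(u),\qquad\text{where }b(u)=C_*r(u)/B.$$

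Take $B$ so large that $b\le1/4$. At each point some $\theta_k$ is at least $1/2$, so $N\ge1/16$. Since $|N^{(j)}|\le C\min(\delta N,\psi)$, we get

$$|\chi_k^{(j)}|\le C\min(\delta,\ \psi_k/\phi_k+\psi)\,\chi_k,\qquad j=1,2,3. \tag{23}$$

At the point $a_k$ we have $\phi_{k+1}\ge3/4$ for $k\ge-1$, and $\phi_k\le b(a_k)$ for $k\ge0$. The function $\theta_k$ vanishes to the right of $a_k$, and $\cosh(x+x')\ge\frac12e^x\cosh x'$ for $x,x'\ge0$. Hence $\phi_k(u)\le2b(a_k)e^{-\delta(u-a_k)}$ for $u\ge a_k$. Together with the Lipschitz bounds, this gives for all $u$

$$\chi_{k+1}(u)\ge\tfrac12e^{-2\delta|u-a_k|},\qquad\min(1,e^{(u-a_k)/2})\,\chi_k(u)\le64\,b(a_k)^2e^{-2\delta|u-a_k|}. \tag{24}$$

One further family, of short pulses, will carry the leverage effect. We may assume $M\ge2$. A short pulse takes independent $N(0,v)$ values at $M$ consecutive integer times and is zero at all other integers. At each position the intensity is $\varepsilon_0\Pi(dv)$. The tail function at $u=\ln n$ is

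$$\varepsilon_0\big[(M-n)_+F(y+u-\ln2)+2\min(n,M)F(y+u)\big].$$

Interpolate the two coefficients by smooth functions of $t=e^u$ that vanish for $t\le1/2$ and are constant for $t\ge M$. Denote the resulting function by $-Z_{-1}(u,y)$. By (9), $|\partial Z_{-1}|\le C_M\varepsilon_0e^{-|u|/2}F(y)$.

The generations are now defined by the recursion

$$P_k=\chi_kF+Z_{k-1},\qquad Z_k=P_k-\mathcal T_{a_k}P_k,\qquad k=0,1,\dots \tag{25}$$

We show by induction that

$$|\partial Z_k(u,y)|\le z_k(u)F(y),\qquad z_k(u)=C_1b(a_k)^2e^{-2\delta|u-a_k|}, \tag{26}$$

where $C_1$ is $64$ times the constant in (20). For $k=-1$ this holds if $\varepsilon_0$ is small.

Suppose that it holds for $k-1$. By (23), the function $P_k$ satisfies the bounds in (17) with

$$\eta_k=C\min(\delta,\ \psi_k/\phi_k+\psi)+z_{k-1}/\chi_k.$$

The Lipschitz constant of $\ln\eta_k$ is at most $6\delta<1/16$. By (24), $\eta_k\le C\delta+2C_1b(0)^2$. This is below $\eta_0$ if we first choose $\delta=\delta(\alpha)$ small and then $B$ large. Thus generation $k$, with profile $P_k$ and scale $a_k$, is well defined. Eqs. (20) and (24) then give (26) for $k$.

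The recursion telescopes:

$$-Z_{-1}+\sum_{k=0}^{k'}\mathcal T_{a_k}P_k=F\sum_{k=0}^{k'}\chi_k-Z_{k'}\ \longrightarrow\ F\qquad(k'\to\infty).$$

The superposition of the short pulses and all the generations therefore has tail function exactly $F$ at every $u=\ln n$.

Let $Q^{(m)}$ be the intensity measure of this superposition on the space of paths $p:\mathbb Z\to\mathbb R$. Take $Q=\sum_mc_mQ^{(m)}$, with weights $c_m\ge0$ that add up to one. Write $\Delta_ip=p(i)-p(i-1)$, and let $\xi_i$ be the compensated Poisson sum of the $\Delta_ip$. It converges in $L^2$, because $\int(\Delta_ip)^2dQ=1$. The multivariate distribution of the increments is given by

$${\rm E}\,e^{i\sum_j\vartheta_j\xi_j}=\exp\int\Big(e^{i\sum_j\vartheta_j\Delta_jp}-1-i\sum_j\vartheta_j\Delta_jp\Big)\,Q(dp). \tag{27}$$

It is stationary, and it satisfies (2).

Every finite set of days is almost surely covered by a longer pulse of type (13). By (14), that pulse contributes a nondegenerate Gaussian vector, which is conditionally independent of the rest. The multivariate PDFs thus exist and are strictly positive.

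Every pulse has a finite duration. Two distant blocks of days are independent apart from the pulses that meet both, and the contribution of those pulses tends to zero in $L^2$ as the distance grows. The sequence is therefore mixing, and in particular ergodic.

To bound $R_n$, give the forecaster more than the past returns. Reveal the parameters of all long pulses, the past of each of them separately, and all the short pulses. The separate forecasts are then uncorrelated, and the short pulses contribute a variance of at most $2M\varepsilon_0$ to $X_n$. For each delay $m$, Eqs. (15) and (18) bound the contribution of the generations to $R_n^2$ by

$$C\sum_{k\ge0}\chi_k(u)\big[\eta_k(u)^2+e^{-|u-a_k|/2}\big]\le C\Big[\psi(u)^2+\sum_{k\ge-1}z_k(u)\Big]\le\frac{C_*r_n^2}{B^2},\qquad u=\ln n. \tag{28}$$

The first inequality uses $\chi_k(\psi_k/\phi_k)^2\le16\psi_k^2$, the bound $z_{k-1}/\chi_k\le1$, and (24). The second uses $b(a_k)^2\le C_*b(u)^2e^{\delta|u-a_k|}$ and the spacing of the $a_k$.

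Choose $B$ so that (28) is at most $r_n^2/2$. Since $\inf_nnr_n^2>0$, we may then reduce $\varepsilon_0$ until $2M\varepsilon_0/n\le r_n^2/2$ for all $n$. This gives $R_n\le r_n$ and proves that (4) is sufficient.

We turn to volatility clustering. Let $U_l$ be the daily variance carried by the pulses of duration at least $l-1$. Only these pulses can meet both day $0$ and day $l$. Averaging $|\xi_0|$ and $|\xi_l|$ over the other pulses leaves Lipschitz functions, with constant one, of the common contributions. Hence

$${\rm Cov}[|\xi_0|,|\xi_l|]\le U_l\to0.$$

For a lower bound, use $|x|=(2/\pi)\int_0^\infty(1-\cos\vartheta x)\vartheta^{-2}d\vartheta$. Since $Q$ is symmetric under $p\to-p$, Eq. (27) gives

$${\rm Cov}[\cos\vartheta\xi_0,\cos\vartheta'\xi_l]=\hat s_\alpha(\vartheta)\hat s_\alpha(\vartheta')\,(e^I\cosh I'-1)\ge\hat s_\alpha(\vartheta)\hat s_\alpha(\vartheta')\,I.$$

Here $\hat s_\alpha>0$ is the Student characteristic function, and

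$$I=\int(1-\cos\vartheta\Delta_0p)(1-\cos\vartheta'\Delta_lp)\,dQ,\qquad I'=\int\sin(\vartheta\Delta_0p)\sin(\vartheta'\Delta_lp)\,dQ.$$

A Gaussian pulse with variance above one on both days contributes at least $(1-e^{-\vartheta^2/2})(1-e^{-\vartheta'^2/2})$ to $I$. If $e^m\ge l+1$, generation $0$ of $Q^{(m)}$ contains such pulses with intensity at least $cP_0(0,0)\ge c$. Therefore

$${\rm Cov}[|\xi_0|,|\xi_l|]\ge c\sum_{m\ge\ln(l+1)}c_m.$$

Weights $c_m$ with a sufficiently slowly decaying tail give (5).

For constant $r_n=r$ we have $a_k=m+(k+1)B/r$. Generation $k$ carries a daily variance of at most $C\chi_k(0)\le Ce^{-2\delta(k-1)B/r}$, and its durations do not exceed $e^{a_k+1}$. Take $c_m\propto e^{-\beta m}$ with $\beta<\beta_0\equiv2\delta$. Summing first over $m$ gives, for large $l$,

$$U_l\le{\rm const}\cdot l^{-\beta}\sum_{k\ge0}e^{-(2\delta-\beta)kB/r}.$$

The lower bound is also a multiple of $l^{-\beta}$. This proves the power law.

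In order to add the leverage effect, we deform the short pulses without changing the law of any single increment. The device is the classical one of adding a signed density whose projections vanish. At each position the values $p=(p_1,\dots,p_M)$ have an intensity whose density is bounded below on compact sets. Every nonzero increment of the pulse is, up to sign, one of the linear forms $p_j$ or $p_j-p_i$.

Let $\mathbf e_0$ be the vector with $\Delta_j\mathbf e_0=h_{M+1-j}$ for all $j$. It exists because $\sum h_l=0$, and its last coordinate is zero. For each of the $n_0$ forms $A$ other than $p_M$, choose a vector $\mathbf e_A$ with $A(\mathbf e_A)=0$ and last coordinate one. Add to the density, at every position, the term

$$\varepsilon\,\mathcal Dg,\qquad\mathcal D=\partial_{\mathbf e_0}\prod_A\partial_{\mathbf e_A}^2,$$

where $g$ is smooth with compact support. The intensity stays positive for small $\varepsilon$.

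The operator $\mathcal D$ annihilates every smooth function of a single form. Hence the law of each $X_n$ is unchanged, as are (28) and the variance of the short pulses. The arguments for positivity and mixing also remain valid. The correlations (5) are unchanged for $l>M$ and are continuous in $\varepsilon$ for $l\le M$, so their bounds persist.

Put $\Phi(x)={\rm E}|\xi_0+x|-{\rm E}|\xi_0|$. This function is even, and $\Phi''=2s_\alpha$. The Mecke formula for Poisson processes [19] gives

$${\rm E}[\xi_k|\xi_i|]=\int\Delta_kp\ \Phi(\Delta_ip)\,Q(dp).$$

The symmetric part of $Q$ contributes nothing. For a pulse at positions $1,\dots,M$, some factor $\partial^2_{\mathbf e_A}$ annihilates $\Delta_kp\,\Phi(\Delta_ip)$ unless $i=M+1$. In that case $\Delta_ip=-p_M$, and integration by parts gives

$$\int\Delta_kp\ \Phi(p_M)\,\mathcal Dg\,dp=-h_{M+1-k}\int\Phi^{(2n_0)}(p_M)\,g\,dp.$$

Since $\Phi$ is not a polynomial, we can choose $g$ so that the last integral equals $-{\rm Var}[|\xi_0|]^{1/2}$. Summing over positions yields (6). In particular, past volatility is exactly uncorrelated with future returns.

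It remains to estimate the relaxation time. We first show that there is a $d=d(\alpha)>0$ such that every stationary sequence with property (2) obeys

$$D_n+\sum_{j=0}^JR_{2^j}\ge2d,\qquad n=2^J. \tag{29}$$

The argument uses dyadic blocks, as in Ref. [11]. Divide the $n$ days into blocks of length $2^j$. Subtract from each block sum its conditional expectation at the start of the block, and call the total $Y_j$.

Then $Y_0=\sum\tilde\xi_i$, where the $\tilde\xi_i$ are martingale differences with $\|\xi_i-\tilde\xi_i\|=R_1$. At the other end, $\|X_n-Y_J\|=\sqrt n\,R_n$. The difference $Y_{j+1}-Y_j$ is a sum of $n/2^{j+1}$ orthogonal terms. Each is the change in the forecast of the second half of a block between the start and the middle of that block, and has norm at most $2^{j/2}R_{2^j}$. Thus

$$\|X_n-Y_0\|\le\sqrt n\sum_{j=0}^JR_{2^j}.$$

Suppose that the left side of (29) tends to zero along some sequence of models. Then $n\to\infty$, because $D_n\ge{\rm E}(\xi_1^2/n-1)_+>0$. Also

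$${\rm E}\Big|\frac1n\sum\tilde\xi_i^2-1\Big|\le D_n+2R_1\to0,\qquad\frac1n{\rm E}\max_i\tilde\xi_i^2\le\frac2n{\rm E}\max_i\xi_i^2+2R_1^2\to0,$$

the latter because all the $\xi_i$ have the fixed law $s_\alpha$. These two conditions imply that the martingale $Y_0/\sqrt n$ has a standard Gaussian limit [20]. Then so does $X_n/\sqrt n$, which contradicts (2). This proves (29). If $R_n\le r$ for all $n$, it follows that $1+\log_2T\ge d/r$.

Conversely, take our construction with constant $r_n=r\le1$ and $c_0=1$. The constant $B$ then depends only on $\alpha$. Write $\xi_i=\xi_i'+\xi_i''$, where $\xi_i'$ comes from generation $0$. Since $\sum_{k\ge1}\chi_k(0)\le16b(0)^2$, we have $\|\xi_i''\|\le Cr$ when $\varepsilon_0$ is small.

The sequence $\xi_i'$ has range of dependence at most $Ce^{B/r}$. Each $\xi_i'$ is a conditional expectation of $\xi_i$, so Jensen's inequality gives ${\rm E}(\xi_i'^2-A)_+\le{\rm E}(\xi_i^2-A)_+$ for any $A>0$. Truncating $\xi_i'^2$ at $A$, we find

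$$D_n\le Cr+2\,{\rm E}(\xi_0^2-A)_++CA\sqrt{e^{B/r}/n}.$$

Fix $A$ so that the middle term is below $d/3$. For small $r$ we obtain $T\le Ce^{B/r}$, which matches the lower bound in order of $\ln T$.

As an illustration of (4), take $r_n$ equal to an arbitrarily small multiple of $1/[\ln(n+15)\ln\ln(n+15)]$. The resulting sequence is mixing, has ${\rm Var}[X_n]=n$ and $R_n=o(1/\ln n)$, and has finite moments of every order below $\alpha$. Yet it does not obey the central limit theorem. Since $\alpha$ is arbitrary, this answers both questions in Remark 8 of Ref. [12] in the negative. In terms of risk, every unconditional quantile of the $n$-day return is exactly $\sqrt n$ times the daily one, and the Gaussian estimate of large losses does not improve with the horizon.

The model has limitations. Its increments are not martingale differences, which is unavoidable by Ref. [9]. Its multivariate PDFs are specified through (27) and have no elementary form. The leverage strength $\varepsilon$ and the exponent bound $\beta_0$ are small constants that we have not optimized, and no fit to market data is claimed.

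Heavy tails, scaling, volatility clustering and the leverage effect were combined in Ref. [4] with scaling that holds only approximately. We have shown that all four can hold in one mixing series with exact Student scaling at every horizon. The cost is a nonlinear predictability that can be arbitrarily small and can vanish at long horizons, and Eq. (4) states exactly how fast it may vanish.

---

[1] L. Bachelier, Ann. Sci. École Norm. Sup. **17**, 21 (1900).

[2] B. B. Mandelbrot, J. Business **36**, 394 (1963).

[3] R. Cont, Quant. Finance **1**, 223 (2001).

[4] E. Alessio, V. Frappietro, M. I. Krivoruchenko and L. J. Streckert, arXiv:cond-mat/0310300; see also arXiv:cond-mat/0401009.

[5] F. Baldovin and A. L. Stella, Proc. Natl. Acad. Sci. USA **104**, 19741 (2007).

[6] M. Zamparo, F. Baldovin, M. Caraglio and A. L. Stella, Phys. Rev. E **88**, 062808 (2013).

[7] O. E. Barndorff-Nielsen and V. Pérez-Abreu, Stochastic Process. Appl. **84**, 357 (1999).

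[8] C. C. Heyde and N. N. Leonenko, Adv. Appl. Probab. **37**, 342 (2005).

[9] P. Billingsley, Proc. Amer. Math. Soc. **12**, 788 (1961); I. A. Ibragimov, Theory Probab. Appl. **8**, 83 (1963).

[10] M. Maxwell and M. Woodroofe, Ann. Probab. **28**, 713 (2000).

[11] M. Peligrad and S. Utev, Ann. Probab. **33**, 798 (2005).

[12] D. Volný, *Martingale approximation and optimality of some conditions for the central limit theorem*, arXiv:0912.2864.

[13] J. Dedecker, C. R. Math. Acad. Sci. Paris **353**, 557 (2015).

[14] J. Klicnarová and D. Volný, Stochastic Process. Appl. **119**, 2158 (2009).

[15] J.-P. Thouvenot and B. Weiss, Stoch. Dyn. **12**, 1150012 (2012).

[16] R. Cioczek-Georges and B. B. Mandelbrot, Stochastic Process. Appl. **60**, 1 (1995).

[17] E. Grosswald, Z. Wahrsch. Verw. Gebiete **36**, 103 (1976).

[18] T. S. Ferguson and M. J. Klass, Ann. Math. Statist. **43**, 1634 (1972).

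[19] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Theorem 4.1.

[20] D. L. McLeish, Ann. Probab. **2**, 620 (1974); P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980), Theorem 3.2.
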